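\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}{Claim}
\newtheorem*{problem}{Problem}
\newtheorem*{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{claimproof}{\begin{proof}[Proof of Claim]\renewcommand{\qedsymbol}{$\lrcorner$}}{\end{proof}}

\newcommand{\NRD}{\mathrm{NRD}}
\newcommand{\Cat}{\mathrm{Cat}_5}
\newcommand{\CSP}{\mathrm{CSP}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tr}{\operatorname{tr}}

\title{Superlinear non-redundancy for the five-term Catalan predicate}
\author{Claude}
\date{Autonomous unpublished manuscript}

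\begin{document}
\maketitle

\begin{abstract}
An instance of a constraint satisfaction problem is \emph{non-redundant} if each of its constraints can be violated while all the others are satisfied. For a relation $R$, let $\NRD(R,n)$ be the largest number of constraints in a non-redundant instance of $\CSP(R)$ on $n$ variables.

It is conjectured that $\NRD(R,n)=\Oh(n)$ holds only if $R$ has a Mal'tsev extension. A relation with such an extension obeys a cancellation rule of every odd length. Violating the three-term rule is known to force quadratic non-redundancy. All violations of the five-term rule are captured by a single relation $\Cat$, with five tuples over a three-element domain. Brakensiek, Guruswami, Jansen, Lagerkvist, and Wahlstr\"om [arXiv 2026] left open whether $\Cat$ has linear non-redundancy.

We show that it does not, and prove the following bounds.
\begin{itemize}
\item Every relation $R$ that violates the five-term rule, and in particular $\Cat$, satisfies $\NRD(R,n)=\Omega(n\log n/\log\log n)$.
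\item It holds that $\NRD(\Cat,n)=\Oh(n^{6/5})$.
\end{itemize}
For the lower bound we regard a variable shared by many constraints as a single constraint on its neighbors, a view that also appears in the kernelization of \textsc{List $H$-Coloring} parameterized by vertex cover. We then lay out copies of this constraint along a Heisenberg group. The upper bound combines the polynomial method with a trace estimate.
\end{abstract}

\section{Introduction}

Let $R$ be a relation of arity $r$ over a finite domain. An instance of $\CSP(R)$ consists of a set of variables and a set of \emph{constraints}, each of which is an $r$-tuple of variables. An assignment \emph{satisfies} a constraint if it maps it to a tuple of $R$. The instance is \emph{non-redundant} if, for every constraint, some assignment violates this constraint and no other. By $\NRD(R,n)$ we denote the maximum number of constraints in a non-redundant instance with at most $n$ variables.

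Equivalently, $\NRD(R,n)$ is the number of constraints that one must keep, in the worst case, in order to preserve the set of solutions. It is therefore the limit for every kernelization algorithm that deletes implied constraints, such as those based on low-degree polynomials~\cite{JP19,CJP20}. The notion was introduced by Bessiere, Carbonnel, and Katsirelos~\cite{BCK20}. It also governs the size of CSP sparsifiers~\cite{BG25} and the space needed to decide satisfiability in a stream~\cite{SV26}.

\paragraph{Linear non-redundancy.}
A \emph{Mal'tsev operation} is a ternary operation $m$ with $m(x,y,y)=m(y,y,x)=x$. The basic example is $xy^{-1}z$ in a group. A \emph{Mal'tsev extension} of $R$ is a relation over a possibly larger domain that is closed under a Mal'tsev operation, and whose restriction to the original domain is $R$.

\begin{theorem}[\cite{LW20,BCK20}]
If $R$ has a Mal'tsev extension over a finite domain, then $\NRD(R,n)=\Oh(n)$.
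\end{theorem}

It is conjectured that, conversely, every relation of linear non-redundancy has a Mal'tsev extension, possibly over an infinite domain; see~\cite[Conjecture~1.6]{BGP26} and the discussion there.

Brakensiek, Guruswami, Jansen, Lagerkvist, and Wahlstr\"om~\cite{BGJLW25} showed that a relation $R$ with a Mal'tsev extension obeys the following \emph{Catalan rule} for every odd $\ell$. Take $s_1,\ldots,s_\ell\in R$. Suppose that in each coordinate, the word formed by their entries can be reduced to a single letter by repeatedly deleting two equal adjacent letters. Then the tuple $s_0$ of the surviving letters belongs to $R$. The conjecture thus predicts that violating any of these rules forces superlinear non-redundancy.

For $\ell=3$ this is well known, as a violation yields quadratically many constraints arranged along a complete bipartite graph (see~\cite{BCK20,CJP20}). For $\ell=5$ there are five ways to cancel. The generic violation has one coordinate for each of them:
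\[
\Cat=\{01012,\ 11111,\ 12201,\ 22222,\ 20120\},
\]
where the missing tuple is $00000$. Up to renaming values and coordinates, this is the predicate studied in~\cite{BGJLW26}. Its authors describe the following as an essential step towards classifying linear non-redundancy.

\begin{problem}
Decide whether $\NRD(\Cat,n)=\Oh(n)$.
\end{problem}

They proved superlinear lower bounds for a related Boolean predicate, and for one projection of $\Cat$ to fewer coordinates. A bound for a projection does not transfer to $\Cat$, since the variables in the omitted coordinate must also be shared by many constraints. To our knowledge, no superlinear lower bound for $\Cat$ was known.

\paragraph{Our contribution.}
We solve the problem in the negative. The bound holds for relations of any arity over any finite domain.

\begin{theorem}\label{thm:lower}
Let $R$ be a relation that violates the five-term Catalan rule. Then
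\[
\NRD(R,n)=\Omega\!\left(\frac{n\log n}{\log\log n}\right).
\]
In particular, this holds for $R=\Cat$.
\end{theorem}

The instances are explicit. The theorem confirms the prediction of the conjecture for $\ell=5$. It says nothing about relations that violate only longer rules, so the full conjecture remains open.

We also show that $\Cat$ is far from the quadratic behavior seen for $\ell=3$.

\begin{theorem}\label{thm:upper}
It holds that $\NRD(\Cat,n)=\Oh(n^{6/5})$.
\end{theorem}

We do not close the gap between the two bounds. Our construction cannot give more than the factor $\log n/\log\log n$ (see Observation~\ref{obs:limit}), and we expect the lower bound to be closer to the truth.

\begin{conjecture}
It holds that $\NRD(\Cat,n)=n^{1+o(1)}$.
\end{conjecture}

If so, then linear and near-linear non-redundancy are different properties, and the latter does not require a Mal'tsev extension.

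\paragraph{The list coloring connection.}
Our lower bound has a parallel in the work of Piecyk, Pieterse, Rz\k{a}\.zewski, and Wahlstr\"om~\cite{PPRW25} on \textsc{List $H$-Coloring} parameterized by vertex cover. They eliminate each vertex outside the cover and keep only the constraint that it imposes: the colors of its neighbors must have a common neighbor in $H$. They obtain lower bounds from a small configuration inside this projected relation, and upper bounds by encoding it with polynomials.

A similar projection applies to the variables in the fourth coordinate of $\Cat$. If $d$ constraints share such a variable, then eliminating it leaves one common-neighbor constraint of arity $4d$. Although this relation has many more coordinates, it is simpler than $\Cat$. It violates the five-term rule using only four of the five ways to cancel (Observation~\ref{obs:star}), and these four can be realized by cosets in a group. In exchange, a single group has to work for each of the $d$ choices of the violated constraint. This is what makes its order exponential in $d$, and the gain logarithmic.

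The algebraic ingredients are classical. The group is a generalized Heisenberg group, and the bilinear map that defines it comes from the rank-metric codes of Delsarte~\cite{Del78} and Gabidulin~\cite{Gab85}. The plan of the upper bound is to limit the dimension of a linear system with three-term equations, and then to square it. Frick and Superdock~\cite{FS21} used this plan to bound the size of presentations of $\mathbb{Z}^n$. Our dimension estimate is a variant of the rank bound for design matrices~\cite{BDWY11}, split over links as in Garland's method~\cite{Gar73}.

\section{Notation and preliminaries}

We write $[n]=\{1,\ldots,n\}$. For a statement $P$, the value $\one[P]$ is $1$ if $P$ holds and $0$ otherwise. The $j$-th entry of a tuple $s$ is $s(j)$. The relation $R$ is always fixed, so hidden constants may depend on it.

\paragraph{Instances.}
A \emph{witness} for a constraint is an assignment that violates it and satisfies all other constraints of the instance. Deleting constraints from a non-redundant instance leaves it non-redundant, with the same witnesses.

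\paragraph{Groups.}
All groups are finite. The identity is $1$, and $H\le X$ means that $H$ is a subgroup of $X$. For $S\subseteq X$ we write $SH=\{sh \mid s\in S,\ h\in H\}$. We call $S$ \emph{$H$-invariant} if $SH=S$, that is, if $S$ is a union of cosets $xH$. Differences and complements of $H$-invariant sets are $H$-invariant.

\paragraph{Matrices.}
For a real symmetric matrix $M$, the quantity $(\tr M^4)^{1/4}$ is its Schatten $4$-norm. We use the standard fact that it satisfies the triangle inequality.

\section{Definition of patterns and crossing structures}

We name the missing tuple $t_0$ and the tuples of $\Cat$ $t_1,\ldots,t_5$, as in the table on the left. Each coordinate $j$ splits the indices $\{0,\ldots,5\}$ into three pairs, according to the value of $t_k(j)$. We call this partition the \emph{pattern} $\pi_j$.
\[
\begin{array}{c|ccccc}
 &1&2&3&4&5\\ \hline
t_0&0&0&0&0&0\\
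t_1&0&1&0&1&2\\
t_2&1&1&1&1&1\\
t_3&1&2&2&0&1\\
t_4&2&2&2&2&2\\
t_5&2&0&1&2&0
\end{array}
\qquad\qquad
\begin{aligned}
\pi_1&=\{\{0,1\},\{2,3\},\{4,5\}\},\\
\pi_2&=\{\{0,5\},\{1,2\},\{3,4\}\},\\
\pi_3&=\{\{0,1\},\{2,5\},\{3,4\}\},\\
\pi_4&=\{\{0,3\},\{1,2\},\{4,5\}\},\\
\pi_5&=\{\{0,5\},\{1,4\},\{2,3\}\}.
\end{aligned}
\]
A sequence of tuples $s_0,\ldots,s_5$ \emph{follows} a pattern $\pi$ in coordinate $j$ if $s_k(j)=s_l(j)$ for every $\{k,l\}\in\pi$. Thus $t_0,\ldots,t_5$ follows $\pi_j$ in coordinate $j$. The patterns are exactly the five non-crossing perfect matchings on six points, so they list all ways to cancel a word of five letters down to one.

\begin{definition}[Five-term rule]\label{def:rule}
A relation $R$ \emph{violates the five-term Catalan rule} if there are tuples $s_1,\ldots,s_5\in R$ and $s_0\notin R$ such that, in every coordinate, $s_0,\ldots,s_5$ follows one of $\pi_1,\ldots,\pi_5$.
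\end{definition}

Consider $d$ constraints of $\CSP(\Cat)$ that share their fourth variable and nothing else. Suppose that one of them receives the tuple $t_k$. We will give all the others the tuple $t'_k$, where
\[
(t'_0,t'_1,t'_2,t'_3,t'_4,t'_5):=(t_3,t_2,t_2,t_3,t_4,t_4).
\]
All of these tuples belong to $\Cat$.

\begin{observation}\label{obs:star}
The following hold.
\begin{enumerate}
\item For every $k$, we have $t'_k(4)=t_k(4)$.
\item The sequence $t'_0,\ldots,t'_5$ follows $\pi_1$ in coordinates $1$ and $5$, and follows $\pi_2$ in coordinates $2$ and $3$.
\end{enumerate}
\end{observation}
\begin{proof}
In coordinate $4$, both sequences read $0,1,1,0,2,2$. The primed sequence reads $1,1,1,1,2,2$ in coordinates $1$ and $5$, and $2,1,1,2,2,2$ in coordinates $2$ and $3$.
\end{proof}

By the first item, the $d$ constraints agree on their shared variable. By the second, once this variable is eliminated, the pattern $\pi_4$ is not needed in any of the remaining $4d$ coordinates. The next definition describes groups that realize the other four patterns.

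\begin{definition}[Crossing structure]\label{def:crossing}
A \emph{crossing structure} of order $d$ and width $q$ consists of a group $X$, subgroups $C,D\le X$, and subgroups $C_0,\ldots,C_d\le C$ and $D_0,\ldots,D_d\le D$, each of the latter having at least $q$ elements. We require that for every $e\in[d]$ there are subgroups $A,B\le X$ such that, with $W:=A\cup B$:
\begin{enumerate}
\item[(S1.)] $C_e\le B$ and $D_e\le A$, while $C_f\le A$ and $D_f\le B$ for every $f\in\{0,\ldots,d\}\setminus\{e\}$,
\item[(S2.)] $A\cap B=\{1\}$,
\item[(S3.)] $WC\cap WD=W$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:partition}
Let $A,B,C,D\le X$ satisfy \textup{(S2.)} and \textup{(S3.)}. There is a map $\kappa\colon X\to\{0,\ldots,5\}$ with $\kappa^{-1}(0)=\{1\}$ such that, for every $x\in X$, the indices $\kappa(x)$ and $\kappa(xh)$ lie in a common pair of
\[
\pi_1\text{ if }h\in A\cap C,\qquad
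\pi_2\text{ if }h\in B\cap D,\qquad
\pi_3\text{ if }h\in A\cap D,\qquad
\pi_5\text{ if }h\in B\cap C.
\]
\end{lemma}
\begin{proof}
Define
\begin{align*}
X_0&:=\{1\}, & X_1&:=A\setminus\{1\}, & X_2&:=WD\setminus W,\\
X_3&:=X\setminus(WC\cup WD), & X_4&:=WC\setminus W, & X_5&:=B\setminus\{1\}.
\end{align*}
By (S2.), the sets $X_0,X_1,X_5$ partition $W$. By (S3.), the sets $X_2,X_3,X_4$ partition $X\setminus W$. Let $\kappa(x)$ be the index $k$ with $x\in X_k$. Merging the parts along each pattern gives the following partitions of $X$.
\[
\begin{array}{llll}
\pi_1: & X_0\cup X_1=A, & X_4\cup X_5=WC\setminus A, & X_2\cup X_3=X\setminus WC,\\
\pi_2: & X_0\cup X_5=B, & X_1\cup X_2=WD\setminus B, & X_3\cup X_4=X\setminus WD,\\
\pi_3: & X_0\cup X_1=A, & X_2\cup X_5=WD\setminus A, & X_3\cup X_4=X\setminus WD,\\
\pi_5: & X_0\cup X_5=B, & X_1\cup X_4=WC\setminus B, & X_2\cup X_3=X\setminus WC.
\end{array}
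\]
Both $A$ and $WC$ are $(A\cap C)$-invariant, hence so are the three sets in the first row. In the same way, the sets in the other rows are invariant under $B\cap D$, $A\cap D$, and $B\cap C$, respectively.
\end{proof}

\section{Lower bound}

In this section we prove Theorem~\ref{thm:lower}. We first turn a crossing structure into a non-redundant instance, and then construct crossing structures of large order.

\subsection{From crossing structures to instances}

\begin{lemma}\label{lem:instance}
Suppose that $X$ carries a crossing structure of order $d$ and width $q$. Then there is an instance of $\CSP(\Cat)$ with $d|X|$ constraints such that:
\begin{enumerate}
\item each variable occurs in only one coordinate,
\item coordinate $4$ uses $|X|$ variables, and each other coordinate uses at most $d|X|/q$ variables,
\item every constraint has a witness that maps it to $t_0$.
\end{enumerate}
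\end{lemma}
\begin{proof}
For every $f\in[d]$ and $x\in X$, we introduce a constraint $\langle f,x\rangle$ on the five variables
\[
(1,f,xC_0),\qquad (2,f,xD_0),\qquad (3,f,xD_f),\qquad (4,x),\qquad (5,f,xC_f).
\]
Distinct pairs $(f,x)$ give distinct constraints, and the first property is clear. The second holds because each $C_f$ and each $D_f$ has at most $|X|/q$ cosets.

\paragraph{The witness.}
Fix a constraint $\langle e,g\rangle$. Multiplying all elements and cosets by $g^{-1}$ on the left is an automorphism of the instance, so we may assume that $g=1$. Let $A,B$ be the subgroups given by Definition~\ref{def:crossing} for $e$, and let $\kappa$ be the map from Lemma~\ref{lem:partition}. To each constraint we attach the tuple
\[
\tau(f,x):=\begin{cases} t_{\kappa(x)} & \text{if } f=e,\\ t'_{\kappa(x)} & \text{if } f\ne e.\end{cases}
\]
Then $\tau(e,1)=t_0$, and all other values of $\tau$ belong to $\Cat$. It remains to show that these tuples come from an assignment to the variables. In other words, two constraints that share their $j$-th variable must have tuples that agree in coordinate $j$.

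\paragraph{Correctness.}
Two constraints that share their fourth variable have the same $x$. Their tuples are among $t_{\kappa(x)}$ and $t'_{\kappa(x)}$, which agree in coordinate $4$ by Observation~\ref{obs:star}.

Now let $j\ne4$. Two constraints that share their $j$-th variable are of the form $\langle f,x\rangle$ and $\langle f,xh\rangle$. The table below shows the subgroup containing $h$, with inclusions given by (S1.). It also shows a pattern that contains $\kappa(x)$ and $\kappa(xh)$ in a common pair, by Lemma~\ref{lem:partition}.
\[
\begin{array}{c|lc|lc}
j & \multicolumn{2}{c|}{f=e} & \multicolumn{2}{c}{f\ne e}\\ \hline
1 & C_0\le A\cap C & \pi_1 & C_0\le A\cap C & \pi_1\\
2 & D_0\le B\cap D & \pi_2 & D_0\le B\cap D & \pi_2\\
3 & D_e\le A\cap D & \pi_3 & D_f\le B\cap D & \pi_2\\
5 & C_e\le B\cap C & \pi_5 & C_f\le A\cap C & \pi_1
\end{array}
\]
For $f=e$ the listed pattern is $\pi_j$, which $t_0,\ldots,t_5$ follows in coordinate $j$. For $f\ne e$ the listed pattern is the one that $t'_0,\ldots,t'_5$ follows in coordinate $j$, by Observation~\ref{obs:star}. In both cases $\tau(f,x)$ and $\tau(f,xh)$ agree in coordinate $j$, as required.
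\end{proof}

\subsection{Constructing crossing structures}

Let $q$ be a prime power and let $d\ge1$. Let $V$ be the field with $q^{d+1}$ elements, viewed as a vector space over $\F_q$. Tensor products are taken over $\F_q$. Define an $\F_q$-bilinear map $\mu\colon V\times V\to V^3$ by
\[
\mu(u,v):=\bigl(uv,\ uv^q,\ uv^{q^2}\bigr).
\]
The following is the standard distance bound for rank-metric codes~\cite{Del78,Gab85}. We include its short proof.

\begin{lemma}\label{lem:rank}
If $\sum_{i=1}^3\mu(u_i,v_i)=0$, then $\sum_{i=1}^3u_i\otimes v_i=0$.
\end{lemma}
\begin{proof}
Let $w_1,\ldots,w_\rho$, with $\rho\le3$, be a basis of the span of $v_1,v_2,v_3$. By bilinearity there are $u'_1,\ldots,u'_\rho\in V$ such that the two sums equal $\sum_j\mu(u'_j,w_j)$ and $\sum_ju'_j\otimes w_j$. The assumption gives $\sum_ju'_jw_j^{q^i}=0$ for $0\le i<\rho$.

The $\rho\times\rho$ matrix $(w_j^{q^i})$ is invertible over the field $V$. Otherwise some nonzero polynomial $\sum_{i<\rho}c_iz^{q^i}$ would vanish at every $w_j$. Being $\F_q$-linear, it would then have $q^\rho$ roots, which is more than its degree. Hence all $u'_j$ are zero.
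\end{proof}

\begin{lemma}\label{lem:group}
For every prime power $q$ and every $d\ge1$, there is a crossing structure of order $d$ and width $q$ on a group with $q^{5(d+1)}$ elements.
\end{lemma}
\begin{proof}
Let $X:=V\times V\times V^3$, with the product
\[
(u,v,m)(u',v',m'):=\bigl(u+u',\ v+v',\ m+m'+\mu(u,v')\bigr).
\]
Bilinearity of $\mu$ makes this product associative. The identity is $(0,0,0)$, and the inverse of $(u,v,m)$ is $(-u,-v,\mu(u,v)-m)$. Fix a basis $b_0,\ldots,b_d$ of $V$, and put
\begin{align*}
C&:=\{(u,0,0)\mid u\in V\}, & C_f&:=\{(u,0,0)\mid u\in\F_qb_f\},\\
D&:=\{(0,v,0)\mid v\in V\}, & D_f&:=\{(0,v,0)\mid v\in\F_qb_f\}.
\end{align*}
For $x=(u,v,m)$, the pair $(v,m)$ is constant on the coset $xC$, and the pair $(u,m-\mu(u,v))$ is constant on the coset $xD$.

\paragraph{The subgroups $A$ and $B$.}
Fix $e\in[d]$. Let $L:=\F_qb_e$, and let $H$ be the span of the other basis vectors. Define the subspaces
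\[
M_A:=\{\mu(u,b_e)\mid u\in H\},\qquad M_B:=\{\mu(b_e,v)\mid v\in H\},
\]
and set
\[
A:=H\times L\times M_A,\qquad B:=L\times H\times M_B.
\]
These are subgroups, since $\mu$ maps $H\times L$ into $M_A$ and $L\times H$ into $M_B$. Property (S1.) is immediate.

The space $V\otimes V$ is the direct sum of $H\otimes H$, $H\otimes L$, $L\otimes H$, and $L\otimes L$. Thus Lemma~\ref{lem:rank} has the following consequence.
\begin{enumerate}
\item[($\star$)] Take at most three pairs $(u_i,v_i)$, from distinct sets among $H\times H$, $H\times L$, $L\times H$, and $L\times L$. If $\sum_i\mu(u_i,v_i)=0$, then for every $i$ we have $u_i=0$ or $v_i=0$.
\end{enumerate}
In particular $M_A\cap M_B=\{0\}$. Since also $H\cap L=\{0\}$, property (S2.) holds.

\paragraph{Property (S3.).}
Clearly $W\subseteq WC\cap WD$. For the other inclusion, let $x=(u,v,m)$ and write $m^*:=m-\mu(u,v)$. By the description of the cosets,
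\begin{align*}
x\in AC&\ \Longrightarrow\ v\in L \text{ and } m\in M_A, &
x\in AD&\ \Longrightarrow\ u\in H \text{ and } m^*\in M_A,\\
x\in BC&\ \Longrightarrow\ v\in H \text{ and } m\in M_B, &
x\in BD&\ \Longrightarrow\ u\in L \text{ and } m^*\in M_B.
\end{align*}
So if $x\in AC\cap AD$, then $x\in A$, and if $x\in BC\cap BD$, then $x\in B$. Two cases remain.

Suppose that $x\in AC\cap BD$. Then $u,v\in L$, and there are $u',v'\in H$ with $m=\mu(u',b_e)$ and $m^*=\mu(b_e,v')$. The equality $m-m^*-\mu(u,v)=0$ reads
\[
\mu(u',b_e)+\mu(b_e,-v')+\mu(-u,v)=0.
\]
By ($\star$) we get $m=0$, and $u=0$ or $v=0$. Hence $x=(0,v,0)\in A$ or $x=(u,0,0)\in B$.

Finally, suppose that $x\in BC\cap AD$. Then $u,v\in H$, and there are $u',v'\in H$ with $m=\mu(b_e,v')$ and $m^*=\mu(u',b_e)$. This time
\[
\mu(b_e,v')+\mu(-u',b_e)+\mu(-u,v)=0.
\]
Again ($\star$) gives $m=0$, and $u=0$ or $v=0$. Hence $x=(0,v,0)\in B$ or $x=(u,0,0)\in A$. In all cases $x\in W$.
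\end{proof}

We can now prove the lower bound.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $R$ have arity $r$, and let $s_0,\ldots,s_5$ be as in Definition~\ref{def:rule}. For each $i\in[r]$, choose $j_i\in[5]$ such that $s_0,\ldots,s_5$ follows $\pi_{j_i}$ in coordinate $i$. The pairs of $\pi_{j_i}$ correspond to the three values in coordinate $j_i$ of $t_0,\ldots,t_5$. Hence there is a map $\iota_i$ from $\{0,1,2\}$ to the domain of $R$ such that
\[
\iota_i\bigl(t_k(j_i)\bigr)=s_k(i)\qquad\text{for all }k\in\{0,\ldots,5\}.
\]

Let $q$ be a power of two, and let $N:=q^{5(q+1)}$. Lemmas~\ref{lem:group} and~\ref{lem:instance}, applied with $d=q$, give an instance of $\CSP(\Cat)$ with $qN$ constraints and at most $N$ variables in each coordinate.

\paragraph{An instance of $\CSP(R)$.}
Replace each constraint $(v_1,\ldots,v_5)$ by the constraint
\[
\bigl((1,v_{j_1}),\ldots,(r,v_{j_r})\bigr).
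\]
The new instance has at most $rN$ variables. Given a witness $\varphi$ from Lemma~\ref{lem:instance}, assign to the variable $(i,v)$ the value $\iota_i(\varphi(v))$. A constraint that received $t_k$ now receives $s_k$. Thus exactly one constraint receives $s_0\notin R$, and all others are satisfied. In particular, the $qN$ new constraints are pairwise distinct and form a non-redundant instance. This instance is also satisfiable, by assigning $s_1(i)$ to every variable $(i,v)$. Therefore a disjoint union of copies of it is non-redundant as well.

\paragraph{Choice of $q$.}
For large $n$, let $q$ be the largest power of two with $rq^{5(q+1)}\le n$. Taking $\lfloor n/(rN)\rfloor\ge n/(2rN)$ copies, we obtain
\[
\NRD(R,n)\ge \frac{qn}{2r}.
\]
By maximality, $(2q)^{5(2q+1)}>n/r$, so $q\log q=\Omega(\log n)$. Since $q\le\log_2n$, it follows that $q=\Omega(\log n/\log\log n)$.
\end{proof}

The exponential size in Lemma~\ref{lem:group} cannot be avoided.

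\begin{observation}\label{obs:limit}
Every crossing structure of order $d$ and width $q$ satisfies $|X|\ge q^d$.
\end{observation}
\begin{proof}
For $e\in[d]$, the group generated by $C_1,\ldots,C_{e-1}$ lies in $A$, while $C_e$ lies in $B$. By (S2.) they intersect trivially. So adding $C_e$ multiplies the order of the generated group by at least $q$.
\end{proof}

Thus $\min(d,q)=\Oh(\log|X|/\log\log|X|)$, and a better choice of the group would improve only the constant in our bound.

\section{Upper bound}

In this section we prove Theorem~\ref{thm:upper}. Let $\Cat^+:=\Cat\cup\{t_0\}$. Fix a non-redundant instance of $\CSP(\Cat)$ with at most $n$ variables, and a witness $\varphi_e$ for each constraint $e$.

\subsection{Polynomial method}

It was observed in~\cite{BGJLW26} that $\Cat^+$ has linear non-redundancy, so only the witnesses that produce $t_0$ matter. We will need the underlying equations, so we give a proof.

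\begin{observation}\label{obs:linear}
A tuple $s\in\{0,1,2\}^5$ belongs to $\Cat^+$ if and only if
\begin{align*}
\one[s(1)=0]&=\one[s(3)=0], & \one[s(1)=1]&=\one[s(5)=1], & \one[s(1)=2]&=\one[s(4)=2],\\
\one[s(2)=0]&=\one[s(5)=0], & \one[s(2)=1]&=\one[s(4)=1], & \one[s(2)=2]&=\one[s(3)=2].
\end{align*}
\end{observation}
\begin{proof}
The tuples $t_0,\ldots,t_5$ satisfy the equations. Conversely, the equations determine $s(3)$, $s(4)$, and $s(5)$ from the pair $(s(1),s(2))$. They are contradictory when this pair is $(0,2)$, $(1,0)$, or $(2,1)$. So there are at most six solutions.
\end{proof}

\begin{lemma}\label{lem:first}
At most $3n$ constraints $e$ satisfy $\varphi_e(e)\ne t_0$.
\end{lemma}
\begin{proof}
Represent an assignment $\varphi$ by the real vector with entries $y_{v,a}=\one[\varphi(v)=a]$. This vector has at most $3n$ entries. For each constraint, the equations of Observation~\ref{obs:linear} become six linear forms in the entries.

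If $\varphi_e(e)\ne t_0$, then $\varphi_e(e)\notin\Cat^+$. So some form $p_e$ of $e$ is nonzero at $\varphi_e$, while all forms of all other constraints vanish there. Hence the forms $p_e$ are linearly independent.
\end{proof}

\subsection{Witnesses that produce the missing tuple}

\begin{lemma}\label{lem:second}
The number $m$ of constraints $e$ with $\varphi_e(e)=t_0$ is $\Oh(n^{6/5})$.
\end{lemma}
\begin{proof}
Assume that $m>0$, and discard all other constraints. We use only the coordinates $3$, $4$, and $5$. The \emph{nodes} of a constraint $e=(v_1,\ldots,v_5)$ are the pairs $u_j(e):=(v_j,j)$ for $j\in\{3,4,5\}$. There are at most $3n$ nodes. The \emph{degree} $\deg u$ of a node $u$ is the number of constraints that contain it.

Put $d:=m/(6n)$. As long as some node has degree less than $d$, delete it together with its constraints. This deletes at most $3nd=m/2$ constraints. We are left with a set $\cC$ of at least $3nd$ constraints and a set $U$ of nodes, each of degree at least $d$ in $\cC$.

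For $3\le i<j\le5$, let $G_{ij}$ be the bipartite multigraph with one edge $u_i(e)u_j(e)$ for each $e\in\cC$.

\begin{claim}\label{cl:girth}
The multigraph $G_{ij}$ has no parallel edges and no cycle of length four.
\end{claim}
\begin{claimproof}
View the pairs $(t_k(i),t_k(j))$ as edges of a bipartite graph whose two sides are copies of $\{0,1,2\}$. These edges form a cycle of length six. Listed by the index $k$, its edges appear in the cyclic order
\[
0,1,2,5,4,3\ \text{ for }(i,j)=(3,4),\qquad
0,1,4,3,2,5\ \text{ for }(3,5),\qquad
0,3,2,1,4,5\ \text{ for }(4,5).
\]
The witness $\varphi_e$ maps the edge of $e$ to the edge of $t_0$. It maps all other edges of $G_{ij}$ into the remaining path of length five. Hence, after the edge of $e$ is removed, its endpoints are at distance at least five.
\end{claimproof}

Let $Z$ be the space of all $z\in\R^U$ such that $z(u_3(e))+z(u_4(e))+z(u_5(e))=0$ for every $e\in\cC$.

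\begin{claim}\label{cl:dim}
It holds that $\dim Z\le486\,n/d^2$.
\end{claim}
\begin{claimproof}
Let $N$ be the incidence matrix of constraints and nodes, so that $Z=\ker N$. Let $\Delta$ be the diagonal matrix of degrees, and let $A_{ij}$ be the adjacency matrix of $G_{ij}$, indexed by all of $U$. Then
\[
N^{\mathsf T}N=\Delta+A_{34}+A_{35}+A_{45}.
\]
Put $M_{ij}:=\Delta^{-1/2}A_{ij}\Delta^{-1/2}$ and $M:=M_{34}+M_{35}+M_{45}$. For every $z\in Z$, the vector $w=\Delta^{1/2}z$ satisfies $Mw=-w$. Since $M$ is symmetric, we get $\dim Z\le\tr M^4$.

The trace of $M_{ij}^4$ is the sum of $\prod_{l=1}^4(\deg w_l)^{-1}$ over all closed walks $(w_1,w_2,w_3,w_4)$ in $G_{ij}$. By Claim~\ref{cl:girth}, each such walk has $w_1=w_3$ or $w_2=w_4$. The walks with $w_1=w_3=u$ contribute
\[
\frac1{(\deg u)^2}\Bigl(\sum_{uw\in E(G_{ij})}\frac1{\deg w}\Bigr)^2\le\frac1{d^2},
\]
and the same holds for the walks with $w_2=w_4=u$. Thus $\tr M_{ij}^4\le2|U|/d^2\le6n/d^2$. The triangle inequality for the Schatten $4$-norm now gives $\tr M^4\le3^4\cdot6n/d^2$.
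\end{claimproof}

\begin{claim}\label{cl:square}
It holds that $|\cC|\le(\dim Z+1)^2$.
\end{claim}
\begin{claimproof}
Let $Z'$ be the space of all $z\in\R^U$ for which the sum $z(u_3(f))+z(u_4(f))+z(u_5(f))$ is the same for all $f\in\cC$. Then $\dim Z'\le\dim Z+1$. For $e\in\cC$, define $\alpha_e,\beta_e\in\R^U$ by
\begin{align*}
\alpha_e(v,3)&:=\one[\varphi_e(v)=0], & \alpha_e(v,4)&:=\one[\varphi_e(v)=2], & \alpha_e(v,5)&:=\one[\varphi_e(v)=1],\\
\beta_e(v,3)&:=\one[\varphi_e(v)=2], & \beta_e(v,4)&:=\one[\varphi_e(v)=1], & \beta_e(v,5)&:=\one[\varphi_e(v)=0].
\end{align*}
The witness $\varphi_e$ maps every $f\in\cC$ into $\Cat^+$. Summing each row of equations in Observation~\ref{obs:linear}, we see that both $\alpha_e$ and $\beta_e$ sum to $1$ over the nodes of $f$. Hence $\alpha_e,\beta_e\in Z'$.

For $f\in\cC$, consider the bilinear form $Q_f(z,z'):=z(u_3(f))\cdot z'(u_5(f))$ on $Z'$. The only tuple of $\Cat^+$ with value $0$ in both coordinates $3$ and $5$ is $t_0$. Therefore $Q_f(\alpha_e,\beta_e)=\one[e=f]$, and the forms $Q_f$ are linearly independent. They lie in a space of dimension $(\dim Z')^2$.
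\end{claimproof}

Claims~\ref{cl:dim} and~\ref{cl:square} give $3nd\le(486\,n/d^2+1)^2$. If $486\,n/d^2\le1$, then $m=6nd\le8$. Otherwise $3nd\le(972\,n/d^2)^2$, so $d=\Oh(n^{1/5})$ and $m=6nd=\Oh(n^{6/5})$.
\end{proof}

Lemmas~\ref{lem:first} and~\ref{lem:second} together bound the number of all constraints, which proves Theorem~\ref{thm:upper}.

\end{document}
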